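\documentclass[10pt,oneside]{amsart}
\usepackage{latexsym,amssymb,amsfonts,amsmath}

\makeatletter
\renewcommand{\@secnumfont}{\bfseries}
\makeatother

\newcommand{\QED}{\hfill $\Box$}
\newcommand{\N}{\mathbb N}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSp}{\mathrm{PSp}}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\Large \bf Large finite simple groups are \\ \vspace*{0.3em}
determined by their genus spectra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1em}

{\small \begin{center}{\bf Abstract}\end{center}

The genera of the compact Riemann surfaces on which a finite group acts
faithfully form its genus spectrum. M\"uller and Sarkar showed that this
invariant does not even separate abelian $p$-groups from each other. We prove
that simple groups behave in the opposite way: with at most finitely many
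exceptions, a non-abelian finite simple group $G$ is determined by its genus
spectrum among all finite groups. Only the genera up to $c\cdot|G|$ are needed,
where $c$ is an absolute constant, and this range is best possible up to the
value of $c$.

The proof combines the arithmetic of sums of unit fractions with theorems on
products of conjugacy classes. It relies on the classification of finite simple
groups.

Mathematics Subject Classification (MSC2020): 20H10; 20D05, 20D60, 30F35, 57M60.
}

\begin{center}\small {\bf Contents}

\begin{tabular}{rp{240pt}r}
\ref{introsec} & Introduction \dotfill & \pageref{introsec}\\
\ref{presec} & Signatures and simple groups \dotfill & \pageref{presec}\\
\ref{rigidsec} & Rigid signatures \dotfill & \pageref{rigidsec}\\
\ref{largesec} & Large classes and cyclic Sylow subgroups \dotfill & \pageref{largesec}\\
\ref{ordersec} & Recovering the order \dotfill & \pageref{ordersec}\\
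\ref{infsec} & Recovering the element orders \dotfill & \pageref{infsec}\\
\ref{finsec} & Recovering the Lie type \dotfill & \pageref{finsec}\\
\ref{mainsec} & The main result \dotfill & \pageref{mainsec}\\
\end{tabular}
\end{center}

\section{\bf Introduction}\label{introsec}

\subsection{The recognition problem}
For a finite group $G$ let $\spec(G)$ be its {\bf genus spectrum}, consisting of
the genera of all compact Riemann surfaces having a group of automorphisms
isomorphic to $G$. By Kulkarni \cite{kul}, it differs from an arithmetic
progression by a finite set. The difference of that progression is
$|G|/\exp(G)$ or half of it, so any further information on $G$ is carried by
finitely many small genera.

It is natural to ask when this information suffices to identify $G$; see
\cite[Sect.1]{ms1} and \cite[Sect.7]{ms2}. The positive answers in the literature
compare groups within a narrow class, such as the cyclic $p$-groups \cite{kma} or
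the abelian groups of exponent $p^2$ \cite{tal,ms2}. Talu \cite{tal} conjectured
that for $p$ odd the spectrum separates all abelian $p$-groups. M\"uller and
Sarkar \cite{ms2} disproved this, by exhibiting arbitrarily large families of such
groups with a common spectrum.

For simple groups much is known about the minimum genus, and some complete
spectra have been computed; see \cite{ms1}. Moreover, a non-abelian simple group
acts with all but finitely many of the arithmetically possible signatures
\cite{cptw}, in particular with all those of orbit genus at least $2$ \cite{pw}.
To our knowledge, no infinite family of non-abelian simple groups was known to be
recognisable from the spectrum. We prove:

\subsection*{Main Theorem (\ref{mainthm})}
There is an absolute constant $c$ with the following property. Let $G$ be a
non-abelian finite simple group with $|G|>c$, and let $H$ be any finite group such
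that
$$ \spec(H)\cap[2,c|G|]=\spec(G)\cap[2,c|G|] .$$
Then $H\cong G$.

\bigskip

Nothing is assumed about $H$, not even its order. The length of the interval is
optimal up to the constant: by the Hurwitz bound, neither $G$ nor any larger group
has a genus in $[2,|G|/84]$. Our proof yields no value for $c$, and it leaves open
whether there are any exceptional groups at all.

\subsection{Our approach to simple groups}
Let $\omega(F)$ be the set of element orders of a finite group $F$. Vasil'ev,
Grechkoseeva and Mazurov \cite{vgm} completed the proof of Shi's conjecture that a
simple group $G$ is determined by $|G|$ and $\omega(G)$, and we try to extract
these data from the spectrum. There are two obstacles. A genus only reveals a sum
of reciprocals of element orders, scaled by the unknown group order, and such a
sum usually has many representations. Also, we do not know which signatures the
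group $H$ admits.

{\bf Sections \ref{presec}--\ref{largesec}:}
We state the theorems to be quoted, and prepare the arithmetic and group
theoretic tools. Throughout, we work with a sequence of hypothetical
counterexamples, so that an element order either stays fixed or tends to infinity.

{\bf Section \ref{ordersec}:}
We show that $|H|=|G|$. From here on there are two cases, according to whether
infinitely or finitely many fixed integers occur as element orders. The first case
includes the alternating groups and the classical groups of growing rank.

{\bf Section \ref{infsec}:}
In the first case we prove $\omega(H)=\omega(G)$, so that \cite{vgm} applies. The
main idea is explained in (\ref{rigidcomment}).

{\bf Section \ref{finsec}:}
In the second case we recover $\omega(H)$ apart from certain multiples of a single
prime. This suffices to describe the chief factors of $H$. We then identify $H$ by
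comparing orders, in the manner of Artin \cite{art,klst}.

{\bf Section \ref{mainsec}:}
We assemble the proof of the Main Theorem.

\subsection{Rigid signatures}\label{rigidcomment}
A signature whose periods grow fast enough is determined by its Riemann--Hurwitz
sum. So, once $|H|=|G|$ is known, the order of an element $u\in H$ occurs in $G$ as
soon as $u$ can be placed into a generating vector with such a signature.

The theorems of Nikolov and Segal \cite{ns} express $u$ as a short product of
conjugates of generators. But they use the same generators many times, and
repeated periods destroy uniqueness. We get around this by using generators of
cyclic Sylow subgroups. Sylow's Theorem and Galois conjugation show that each
occurrence of such an element can be replaced by a product of elements having
new, rapidly growing orders.

\section{\bf Signatures and simple groups}\label{presec}

\subsection{Signatures}\label{sig}
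A {\bf signature} $\sigma=(n_1,\dotsc,n_s;h)$ consists of an unordered list of
{\bf periods} $n_j\geq 2$ and an integer $h\geq 0$. We omit $h$ if it is $0$, and
entries $n_j=1$ are understood to be deleted. The {\bf weight} of $\sigma$ is
$$ w(\sigma):=2h+\sum_{j=1}^s\Big(1-\frac{1}{n_j}\Big) .$$
We call $\sigma$ a signature {\bf of} the finite group $F$ if $F$ has generators
$a_1,b_1,\dotsc,a_h,b_h$, $x_1,\dotsc,x_s$ with $|x_j|=n_j$ and
$\prod[a_k,b_k]\cdot\prod x_j=1$. These form a {\bf generating vector}. By
Riemann's Existence Theorem, see \cite{bre}, we have $g\in\spec(F)$ if and only if
$$ 2g-2=|F|\cdot(w(\sigma)-2) $$
for some signature $\sigma$ of $F$.

In a signature of $F$ we may increase $h$. To a generating vector we may append
any list of elements with product $1$. If $F$ has $d$ generators, then $(-;d)$ is a
signature of $F$.

\subsection{Quoted results}\label{quote}
Simple groups are understood to be finite and non-abelian. We use their
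classification and its standard consequences: they are $2$-generated, their
outer automorphism groups are solvable, and their orders, Schur multipliers and
semisimple centralisers are as in \cite{gls}. We also use the Odd Order Theorem,
and the following results.

{\bf a)} (Mar\'oti--Pyber \cite{mp}, extending Liebeck--Shalev \cite{ls2}.)
There is a constant $c_1$ such that normal subsets $X_1,\dotsc,X_k$ of a simple
group $S$ with $\prod|X_j|\geq|S|^{c_1}$ satisfy $X_1\cdots X_k=S$.

{\bf b)} (Nikolov--Segal \cite[Thm.1.2]{ns}.)
If a finite perfect group is generated by $y_1,\dotsc,y_k$, then each of its
elements is a product of at most $f(k)$ conjugates of the $y_j^{\pm1}$, where
$f(k)$ depends only on $k$.

{\bf c)} (Nikolov--Segal \cite[Thm.1.1]{ns}.)
Let $F$ be a finite perfect $d$-generator group having a unique maximal normal
subgroup $K$. If $F=K\langle y_1,\dotsc,y_k\rangle$, then $F$ is generated by at
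most $f(k,d)$ conjugates of the $y_j$. Here $K$ is the subgroup $F_0$ of
\cite{ns}, since a perfect almost simple group is simple.

{\bf d)} (Babai--Goodman--Pyber \cite{bgp}.)
There is a constant $c_2$ such that a simple group having a solvable subgroup of
index $n$ has order at most $n^{c_2}$.

{\bf e)} (Vasil'ev--Grechkoseeva--Mazurov \cite{vgm}.)
If $G$ is simple, and $H$ is a finite group with $|H|=|G|$ and
$\omega(H)=\omega(G)$, then $H\cong G$.

{\bf f)} (\cite{ls1,lm,king}; see the summary in \cite[Sect.1]{king}.)
All but finitely many simple groups are generated by an involution and an element
of order $3$ or $5$.

{\bf g)} Let $G$ run through the simple groups of a given Lie type, with field size
$q\to\infty$, and let $1\neq x\in G$. Then, uniformly in $x$, the proportion of
$y\in G$ with $\langle x,y\rangle=G$ tends to $1$ \cite{glss}, and
$|\chi(x)|/\chi(1)=O(q^{-1/2})$ for all non-trivial irreducible characters $\chi$
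\cite{glu}. For any given $L$, the proportion of elements of order at most $L$ tends
to $0$ \cite{dpss}.

{\bf h)} (Landazuri--Seitz \cite{las}.)
For each Lie type there is $\delta>0$ such that, for $S$ simple of that type, every
non-trivial projective representation of $S$ outside the defining characteristic
has degree at least $|S|^\delta$. Hence proper subgroups of $S$ have index at least
$|S|^\delta$.

\section{\bf Rigid signatures}\label{rigidsec}

\subsection{Passing to the limit}\label{limit}
We choose a non-principal ultrafilter $\mathcal U$ on $\N$. From now on, groups,
numbers and signatures stand for sequences of such objects, indexed by $i\in\N$. A
statement about them is meant to hold for all $i$ in some member of $\mathcal U$.

An object is {\bf fixed} if it does not depend on $i$. A positive integer is either
fixed or {\bf large}, that is, it tends to infinity along $\mathcal U$. A bounded
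real number $x$ has a limit $\st(x)$ along $\mathcal U$, and it is
{\bf infinitesimal} if $\st(x)=0$.

A signature $\sigma$ of bounded weight consists of a fixed signature $\sigma_0$,
its {\bf fixed part}, and a fixed number $j$ of large periods $n_1,\dotsc,n_j$.
Thus
$$ w(\sigma)=v+j-\varepsilon,\quad\textrm{where}\quad v:=w(\sigma_0)
\quad\textrm{and}\quad\varepsilon:=\frac1{n_1}+\dotsb+\frac1{n_j} .$$
We call $(v,j,\varepsilon)$ the {\bf type} of $\sigma$. Here $\varepsilon\geq0$ is
infinitesimal, and it vanishes only for $j=0$. Hence $w(\sigma)$ determines both the
rational number $\st(w(\sigma))=v+j$ and $\varepsilon$, and
$$ w(\sigma)\leq\st(w(\sigma)) .$$
We also note that the only signatures of weight less than $\frac76$ are $(2,2)$, of
weight $1$, and $(n)$ for $n\geq1$, of weight $1-\frac1n$.

\subsection{Lemma}\label{triangle}
Let $a\geq2$ be fixed, and let $n,n'$ be large and coprime. Then any signature of
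the same weight as $(a,n,n')$ has the form $(a,m,m')$, where
$\frac1m+\frac1{m'}=\frac1n+\frac1{n'}$. In particular, $nn'$ divides
$\mathrm{lcm}(m,m')$.

\subsection*{Proof}
Its type satisfies $v+j=3-\frac1a$ and $\varepsilon=\frac{n+n'}{nn'}$. The latter
fraction is in lowest terms, so $j\geq2$. Hence $j=2$ and $v=1-\frac1a$.
\QED

\subsection{Rigidity}
A fixed signature $\sigma$ with $h=0$ is called {\bf rigid} if the equation
$w(\tau)+k=w(\sigma)$, for a signature $\tau$ and an integer $k\geq0$, forces
$\tau=\sigma$ and $k=0$. The signatures $(a)$, for $a\geq1$, are rigid.

\subsection{Proposition}\label{rigid}
Let $\sigma$ be rigid.

{\bf a)} If $n$ is large, then $(\sigma,n)$ is the only signature of its weight.

{\bf b)} The signature $(\sigma,\ell)$ is rigid for all but finitely many fixed
$\ell$.

\subsection*{Proof}
Let $n$ be large, and let $w(\tau)+k=w(\sigma,n)$, where $k\geq0$ is an integer and
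$\tau$ has type $(v,j,\varepsilon)$. Then $\varepsilon=\frac1n$, so that $j\geq1$,
and $v+(j+k-1)=w(\sigma)$. By rigidity $j=1$ and $k=0$, and the fixed part of
$\tau$ is $\sigma$. Thus $\tau=(\sigma,n)$, which proves a). If b) failed for
infinitely many $\ell$, these would form a large integer $n$ contradicting what we
have just shown.
\QED

\bigskip

The next lemma is a form of the classical description of the limit points of sums
of unit fractions. All objects in it are fixed. Let
$U:=\{0\}\cup\{\frac1n:n\in\N\}$.

\subsection{Lemma}\label{derived}
Let $\Omega\subseteq\N$ be infinite, let $A\subseteq\mathbb R$ be finite, and let
$\kappa_1,\dotsc,\kappa_t\in\mathbb R$. If
$Y:=A+\kappa_1U+\dotsb+\kappa_tU$ contains $\frac1{\ell_1}+\dotsb+\frac1{\ell_k}$ for
all $\ell_1,\dotsc,\ell_k\in\Omega$, then $k\leq t$.

\subsection*{Proof}
The set $Y$ is compact. As $0$ is the only limit point of $U$, each limit point of
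$Y$ lies in one of the sets obtained by deleting a summand $\kappa_jU$. So the
$(t+1)$-st derived set of $Y$ is empty. On the other hand, letting one $\ell_j$
after the other tend to infinity shows that the $k$-th derived set contains $0$.
\QED

\section{\bf Large classes and cyclic Sylow subgroups}\label{largesec}

Let $G$ be a simple group of large order. Then $G$ is alternating of large degree,
or classical of large rank, or of {\bf fixed Lie type} over a field of large size
$q$. All signatures of $G$ have weight greater than $2$, since $G$ acts on neither
the sphere nor the torus.

If $G$ has fixed Lie type, we call all element orders greater than $1$
{\bf admissible}. Otherwise the admissible orders are the fixed primes
$\ell\geq5$, excluding the defining characteristic if $G$ is classical.

\subsection{Proposition}\label{realise}
There is a fixed $k_0$ such that $(\ell_1,\dotsc,\ell_{k_0},n_1,\dotsc,n_t)$ is a
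signature of $G$, for all admissible $\ell_j$, all $t\geq0$ and all
$n_j\in\omega(G)$.

\subsection*{Proof}
There is a fixed $\delta>0$ such that, for each admissible $\ell$, at least
$|G|^\delta$ elements have order $\ell$. For fixed Lie type this follows from
(\ref{quote}.h). In $\mathrm{Alt}_n$, a product of $\lfloor n/\ell\rfloor$ disjoint
$\ell$-cycles has a centraliser of order $|G|^{1/\ell+o(1)}$. In a classical group
of large rank, take an element of order $\ell$ whose fixed space on the natural
module has bounded dimension, and for which all primitive $\ell$-th roots of unity
are eigenvalues of equal multiplicity. Its centraliser has order
$|G|^{1/(\ell-1)+o(1)}$.

By (\ref{quote}.a) there is thus a fixed $k_1$ such that each element of $G$ is a
product of $k_1$ elements of any prescribed admissible orders. Let $k_0:=3k_1$, let
$G=\langle x,y\rangle$, and choose $u_j$ of order $n_j$. Writing each of $x$, $y$ and
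$(u_1\cdots u_txy)^{-1}$ as such a product, we obtain the required generating vector.
\QED

\subsection{Proposition}\label{tori}
Let $G$ be of Lie type, and let $\ell$ be a prime for which the Sylow
$\ell$-subgroups of $G$ are not cyclic, for example $\ell=2$. Then $G$ has a cyclic
Sylow subgroup $P$ of large order with the following properties.

{\bf a)} The prime $\ell$ does not divide $|C_G(P)|$.

{\bf b)} If the Lie type is fixed, then there is a fixed $\delta>0$ such that at
least $\delta|G|$ elements have order divisible by $|P|$, and at least $\delta|G|$
elements have order coprime to $|C_G(P)|$. Moreover, the product of the numbers
$|G|_\rho$, over all primes $\rho$ with cyclic Sylow $\rho$-subgroups, is at least
$|G|^\delta$.

\subsection*{Proof}
{\bf i)}
Let $G$ be $\PSL_2(q)$, $\PSL_3^\pm(q)$, $\PSp_4(q)$, or exceptional but not of type
$E_7$. By \cite{wil,kon}, some maximal torus $T$ of $G$ is a cyclic Hall subgroup,
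and is the centraliser of each of its non-trivial elements. Let $P$ be the largest
Sylow subgroup of $T$. Then $|P|$ is large and a) holds.

{\bf ii)}
For the other groups we use pairs of primitive prime divisors, an idea going back to
\cite{msw}. Let $\epsilon=-1$ for the unitary groups and $\epsilon=1$ otherwise.
Let $e$ be one of the two values listed below, and let $\rho$ be a prime modulo
which $\epsilon q$ has order $e$. Then a Sylow $\rho$-subgroup is cyclic, and its
centraliser has order $C/z$.
{\small
$$ \begin{array}{|l|c||c|c||c|c|}
\hline
G & z & e & C & e & C \\
\hline\hline
\PSL_n^\epsilon,\ n\geq4 & (n,q-\epsilon) & n & \frac{q^n-\epsilon^n}{q-\epsilon}
 & n-1 & q^{n-1}-\epsilon^{n-1} \rule{0em}{1.3em}\\
B_n,C_n,\ n\geq3\textrm{ odd} & (2,q-1) & 2n & q^n+1 & n & q^n-1 \rule{0em}{1.2em}\\
B_n,C_n,\ n\geq4\textrm{ even} & (2,q-1) & 2n & q^n+1 & 2n-2 & (q^{n-1}+1)(q^3-q)\\
D_n,\ n\geq5\textrm{ odd} & (4,q^n-1) & n & q^n-1 & 2n-2 & (q^{n-1}+1)(q+1)\\
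D_n,\ n\geq4\textrm{ even} & (4,q^n-1) & n-1 & (q^{n-1}-1)(q-1) & 2n-2 & (q^{n-1}+1)(q+1)\\
{}^2D_n,\ n\geq4 & (4,q^n+1) & 2n & q^n+1 & 2n-2 & (q^{n-1}+1)(q-1)\\
E_7 & (2,q-1) & 14 & q^7+1 & 7 & q^7-1\\
\hline
\end{array} $$}

In each row the two numbers $C/z$ are coprime. Indeed, in the first row a common
prime divisor $s$ divides both $n$ and $q-\epsilon$. If $n_s\geq(q-\epsilon)_s$ then
the second number is prime to $s$, and otherwise the first one is. In the other
rows a common prime divisor can only be $2$, and one of the entries $C$ has the
same $2$-part as $z$.

For either value of $e$ we can choose $\rho$ such that $|G|_\rho$ is large. If $e$ is
large, this follows from Zsigmondy's Theorem and $\rho>e$. If $e$ is fixed, the
product of the relevant numbers $|G|_\rho$ is at least $|\Phi_e(\epsilon q)|/e$,
where $\Phi_e$ is the cyclotomic polynomial. We obtain cyclic Sylow subgroups $P,P'$
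of large order whose centralisers have coprime orders, and we name them such that
a) holds.

{\bf iii)}
Let the Lie type be fixed. By Burnside's transfer theorem $P$ is a direct factor of
$C_G(P)$. So the proportion of elements of order divisible by $|P|$ equals
$$ \frac{\varphi(|P|)}{|P|\cdot|N_G(P):C_G(P)|} .$$
As $P$ is generated by a semisimple element, the index is at most the order of the
Weyl group. In case ii) the same applies to $P'$, and elements of order divisible
by $|P'|$ have order coprime to $|C_G(P)|$. In case i) the elements of order not
coprime to $|T|$ lie in conjugates of $T$. They make up at most half of $G$, since
$N_G(T)>T$ by Burnside's theorem. The last assertion of b) follows from the sizes of
$T$ and $\Phi_e(\epsilon q)$.
\QED

\bigskip

The following fact is well known.

\subsection{Lemma}\label{perfectlem}
Let $F$ be a finite perfect group with a cyclic Sylow $\rho$-subgroup $P\neq1$, and
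let $K:=O_{\rho'}(F)$. Then $F/K$ is simple. If $|C_F(P)|$ is odd, then $K$ is the
only maximal normal subgroup of $F$, and the centraliser of $PK/K$ in $F/K$ has odd
order.

\subsection*{Proof}
For the first claim we may assume $K=1$. A minimal normal subgroup $R$ then has
order $\rho$, or is simple of order divisible by $\rho$. In the former case $R$ is
central. Then $N_F(P)$ centralises $P$, and Burnside's theorem contradicts
$F=F'$. In the latter case $F=R\times C_F(R)$, as $\mathrm{Out}(R)$ is solvable.
Since $P$ is cyclic, $C_F(R)$ is a $\rho'$-group, hence trivial.

For a normal $\rho'$-subgroup $N$, the centraliser of $PN/N$ in $F/N$ is the image of
$C_F(P)$. Taking $N=K$ gives the last claim. If $M\neq K$ is a maximal normal
subgroup, then $F/(M\cap K)\cong F/K\times F/M$. The image of $P$ lies in the first
factor, and the second has even order, so $|C_F(P)|$ is even.
\QED

\section{\bf Recovering the order}\label{ordersec}

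\subsection{The setting}\label{setting}
Until the end of Section \ref{finsec}, let $G$ be a simple group of large order, and
let $H$ be a finite group such that
$$ g\in\spec(G)\iff g\in\spec(H),\quad
\textrm{whenever $g\geq2$ and $g/|G|$ is bounded}. $$
Let $\lambda:=|H|/|G|$. Signatures $\sigma$ of $G$ and $\tau$ of $H$ give the same
genus precisely if $w(\sigma)-2=\lambda\cdot(w(\tau)-2)$. In this case we say that
they {\bf match}.

For a group $F$ let $\Omega(F)\subseteq\N$ be the set of all fixed integers lying in
$\omega(F)$.

\subsection{Lemma}\label{ratio}
The number $\lambda$ is a fixed rational, and $H$ is generated by a fixed number
$d\geq2$ of elements.

\subsection*{Proof}
The signature $(-;2)$ of $G$ has genus $|G|+1$. It is matched by a signature $\tau$
of $H$, of weight $2+2/\lambda$, and the Hurwitz bound gives $\lambda\leq84$.
Increasing $h$ by $1$ in $\tau$, we see that $G$ has a signature of weight
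$4+2\lambda$. By (\ref{limit}) this implies $\lambda\leq\st(\lambda)$, so
$\st(\lambda)>0$. Hence $\tau$ has bounded weight, which bounds the number of
generators of $H$. Applying (\ref{limit}) to $\tau$ gives
$\lambda\geq\st(\lambda)$.
\QED

\bigskip

Thus each signature of either group, of bounded weight greater than $2$, is matched
by a signature of the other. If $\sigma$ and $\tau$ match and have types
$(v,j,\varepsilon)$ and $(v',j',\varepsilon')$, then
\begin{equation}\tag{$\ast$}
v+j-2=\lambda\cdot(v'+j'-2)\quad\textrm{and}\quad\varepsilon=\lambda\varepsilon' .
\end{equation}

\subsection{Theorem}\label{orderinf}
If one of $\Omega(G)$ and $\Omega(H)$ is infinite, then both are, and $|H|=|G|$.

\subsection*{Proof}
Let $F,\tilde F$ be the two groups, where $\Omega(F)$ is infinite, and let
$\kappa:=|\tilde F|/|F|$. Fix $k,L\geq2$. For any
$\ell_1,\dotsc,\ell_k\in\Omega(F)$, choose elements of these orders, and let $m$ be
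the order of their product. Then $(\ell_1,\dotsc,\ell_k,m;d)$ is a signature of $F$.

A matching signature of $\tilde F$ has weight at most $b:=2+(2d+k)/\kappa$. So at
most $t:=\lfloor b/(1-\frac1L)\rfloor$ of its periods are $\geq L$, and for the
remaining data there are only finitely many possibilities. Taking limits in the
matching equation gives
$$ \frac1{\ell_1}+\dotsb+\frac1{\ell_k}\in
A-U+\underbrace{\kappa U+\dotsb+\kappa U}_{t} ,$$
where the finite set $A$ does not depend on the $\ell_j$. Hence $k\leq t+1$ by
(\ref{derived}). Letting first $k$ and then $L$ tend to infinity yields
$\kappa\leq1$.

If $\Omega(\tilde F)$ were finite, we could take $L>\max\Omega(\tilde F)$. All
periods $\geq L$ would then be large, so the summands $\kappa U$ could be omitted,
giving the contradiction $k\leq1$. Thus $\Omega(\tilde F)$ is infinite, and
$\kappa=1$ by symmetry.
\QED

\subsection{Theorem}\label{orderfin}
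Let $\Omega(G)$ and $\Omega(H)$ be finite. Then $G$ has fixed Lie type, and
$|H|=|G|$. The two groups have the same least large element order $r$. This is a
prime, and $(r,\dotsc,r)$, with $k_0$ entries, is a signature of both groups.

\subsection*{Proof}
Alternating groups of large degree and classical groups of large rank have elements
of every fixed prime order. So $G$ has fixed Lie type. In particular it has large
element orders, and by $(\ast)$ so has $H$.

As $\Omega(G)$ and $\Omega(H)$ are finite, the least large element orders $r$ of $G$
and $r'$ of $H$ exist. All their proper divisors are fixed, so they are primes.
Matching the signature $(r',r';d)$ of $H$, we see that $2\lambda/r'$ is a sum of
reciprocals of element orders of $G$. Hence $r'\in\omega(G)$. Likewise
$r\in\omega(H)$, so $r=r'$.

Let $k\geq k_0$ be fixed. By (\ref{realise}), the group $G$ has a signature
consisting of $k$ periods $r$ and any fixed list of elements of $\Omega(G)$, of
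weight $v$ say. The type of a matching signature of $H$ satisfies
$k/r=\lambda\varepsilon'\leq\lambda j'/r$, that is $\lambda j'\geq k$.

Choose $k=1+\lambda u$ with $u\in\N$. Then $j'\geq u+1$, and $(\ast)$ gives
$$ 1+\frac{v-1}{\lambda}=v'+(j'-u-1) .$$
Since $w(2,2)=1$, the right hand side is the weight of a signature. For $v=0$ this
shows that $\lambda\in\N$, by (\ref{limit}). Next, $G$ has an element of order $3$ or,
being a Suzuki group, of order $4$. So we may take $v=w(2,3)=\frac76$ or
$v=w(2,4)=\frac54$. For $\lambda\geq2$ we would obtain a weight strictly between $1$
and $\frac76$, which is impossible. Hence $\lambda=1$.

Finally take $k=k_0$ and $v=0$. Then $v'+j'=k\leq j'$, so $v'=0$ and $j'=k$. Now
$\varepsilon'=k/r$ forces all periods to equal $r$.
\QED

\section{\bf Recovering the element orders}\label{infsec}

In this section let $\Omega(G)$ be infinite. By (\ref{orderinf}) we have $|H|=|G|$, so
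matching signatures have the same weight.

\subsection{Blocks}\label{blocks}
Choose an infinite set $\Lambda\subseteq\Omega(G)$ of admissible orders, consisting
of primes if possible. If this is not possible, then $G$ has fixed Lie type, and we
let $\Lambda$ consist of powers of a single prime.

Let $a\geq1$ be fixed. By (\ref{rigid}.b) we can recursively choose
$\ell_1<\ell_2<\dotsb$ in $\Lambda$ such that, for each finite subsequence $B$, both
$(B)$ and $(a,B)$ are rigid. We cut this sequence into consecutive pieces
$B_1,B_2,\dotsc$ of length $k_0$, called {\bf blocks adapted to $a$}.

By (\ref{realise}), the following are signatures of $G$:
$$ (B_j);\qquad (B_j,n)\ \textrm{ for large }n\in\omega(G);\qquad
(a,B_j)\ \textrm{ if }a\in\omega(G) .$$
By rigidity and (\ref{rigid}.a), they are signatures of $H$ as well. As $a$ is
arbitrary, we get
$$ \omega(G)\subseteq\omega(H) .$$

We call a large prime power a {\bf Sylow order} if it is the order of a cyclic Sylow
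subgroup of $G$. It is then also the order of a cyclic Sylow subgroup of $H$.

\subsection{Proposition}\label{insert}
Let $u=xy_1\cdots y_k\in H$, where $k$ is fixed and each $|y_j|$ is a Sylow order.
Assume that $x=1$, or that $|x|$ is fixed and $|u|$ is large. Then
$|u|\in\omega(G)$.

\subsection*{Proof}
Let $a:=|x|$ if $|u|$ is large, and $a:=|u|$ otherwise. Take blocks adapted to $a$. For
a block $B$ let $Y(B)\subseteq H$ be the set of products $\prod_{\ell\in B}x_\ell$
with $|x_\ell|=\ell$. We claim that $Y(B)$ contains all elements of $H$ whose order is
a Sylow order $m$.

Since $(B,m)$ is a signature of $H$, the set $Y(B)$ contains one element $y$ of order
$m$. By Frobenius' formula, the number of ways to write $y$ as such a product is
$$ \frac1{|H|}\sum_{\chi\in\mathrm{Irr}(H)}\frac{\chi(y^{-1})}{\chi(1)^{k_0-1}}
\cdot\prod_{\ell\in B}\Big(\sum_{z\in H,\,|z|=\ell}\chi(z)\Big) .$$
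The inner sums are rational. Applying a Galois automorphism, we see that this number
does not change if $y$ is replaced by $y^b$, where $b$ is coprime to $|H|$. So the
normal subset $Y(B)$ contains all generators of all conjugates of
$\langle y\rangle$. The claim follows by Sylow's Theorem.

Now write $y_j$ as an element of $Y(B_j)$, for $1\leq j\leq k$, and substitute into
the relation $xy_1\cdots y_ku^{-1}=1$. Appending a generating vector with signature
$(B_{k+1})$, we find that
$$ (|x|,B_1,\dotsc,B_{k+1},|u|) $$
is a signature of $H$. It is rigid, or arises from a rigid signature by adding one
large period. Hence it is a signature of $G$.
\QED

\subsection{Theorem}\label{altthm}
If $G=\mathrm{Alt}_n$, then $H\cong G$.

\subsection*{Proof}
Choose distinct primes $\rho,\rho'$ in the interval $[0.9n,n-3]$; these are Sylow
orders. Let $a:=n-\rho$ and $b:=n-\rho'$, and consider the even permutations
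$$ x:=(1,2,\dotsc,\rho)\quad\textrm{and}\quad
t:=\prod_{j=1}^a(j,\rho+j)\cdot\prod_{j=1}^b(a+2j-1,a+2j) .$$
Then $xt$ is a cycle of length $n-b=\rho'$. The group $\langle x,t\rangle$ is
transitive and contains a cycle of prime length greater than $n/2$. So it is
primitive, and it equals $G$ by Jordan's Theorem. Thus $(2,\rho,\rho')$ is a signature
of $G$.

By (\ref{triangle}), the group $H$ has a signature $(2,m,m')$ such that
$\frac1m+\frac1{m'}=\frac1\rho+\frac1{\rho'}$ and $\rho\rho'$ divides
$\mathrm{lcm}(m,m')$. As $\rho\rho'\notin\omega(G)$, we have
$\rho\rho'\notin\omega(H)$ by (\ref{insert}). So we may assume $\rho\mid m$ and
$\rho'\mid m'$, and then $m=\rho$ and $m'=\rho'$.

The three periods being pairwise coprime, $H$ is perfect. It is generated by two
elements of orders $\rho$ and $\rho'$. Now (\ref{quote}.b) and (\ref{insert}) give
$\omega(H)\subseteq\omega(G)$, and (\ref{quote}.e) applies.
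\QED

\subsection{Proposition}\label{perfectinf}
If $G$ is of Lie type, then $H$ is perfect.

\subsection*{Proof}
Both $(B_1)$ and $(B_2)$ are signatures of $H$. If $\Lambda$ consists of primes, this
implies $H=H'$. So let $\Lambda$ consist of powers of a prime $\ell$, where $G$ has
fixed Lie type. Then $H/H'$ is an $\ell$-group of bounded order. Assume that it is
not trivial.

If the Sylow $\ell$-subgroups of $G$ were cyclic, so would be those of $H$. Having a
quotient of order $\ell$, the group $H$ would then have a normal $\ell$-complement by
Burnside's theorem, and $|H/H'|=|G|_\ell$ would be large. Hence (\ref{tori}) applies
to $\ell$. Let $P$ be as given there. Then $\ell|P|\notin\omega(G)$, and so
$\ell|P|\notin\omega(H)$ by (\ref{insert}).

Let $L$ be maximal such that at most $|G|/L$ elements of $G$ have order at most $L$.
By (\ref{quote}.g) it is large. Let $A$ be the set of elements of $G$ of order
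divisible by $|P|$. Let $A'$ be the set of those whose order exceeds $L$ and is
coprime to $|C_G(P)|$. By (\ref{tori}.b), neither $|A|/|G|$ nor $|A'|/|G|$ is
infinitesimal.

Choose $x\in G$ of prime order $s\in\{2,3,5\}\setminus\{\ell\}$. Write the
characteristic functions of $A$ and $A'$ as $\sum\alpha_\chi\chi$ and
$\sum\beta_\chi\chi$. The proportion of $y\in G$ with $y\in A$ and $xy\in A'$ is
$$ \sum_{\chi\in\mathrm{Irr}(G)}\overline{\alpha_\chi}\,\beta_\chi\,
\frac{\chi(x)}{\chi(1)}=\frac{|A|\cdot|A'|}{|G|^2}+O(q^{-1/2}) ,$$
by (\ref{quote}.g) and the Cauchy--Schwarz inequality. By (\ref{quote}.g) again, one
of these $y$ satisfies $\langle x,y\rangle=G$.

The orders $n:=|y|$ and $n':=|xy|$ are large. They are coprime, because $n$ divides
$|C_G(P)|$. By (\ref{triangle}), the signature $(s,n,n')$ of $G$ is matched by a
signature $(s,m,m')$ of $H$, where we may assume that $|P|$ divides $m$. Then
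$\ell\nmid m$. So $H$ is generated by two elements of order prime to $\ell$, a
contradiction.
\QED

\subsection{Theorem}\label{lieinfthm}
If $G$ is of Lie type, then $H\cong G$.

\subsection*{Proof}
Take $P$ from (\ref{tori}) for $\ell=2$, and let $y\in H$ have order $|P|$. By
(\ref{insert}) we have $2|P|\notin\omega(H)$, so $|C_H(y)|$ is odd. By
(\ref{perfectinf}) and (\ref{perfectlem}), the group $H$ has a unique maximal normal
subgroup $K$, and the centraliser of $yK$ in the simple group $S:=H/K$ has odd order.

This centraliser is solvable, so by (\ref{quote}.d) the class of $yK$ has at least
$|S|^{1/c_2}$ elements. Applying (\ref{quote}.a) to two generators of $S$, we see that
a fixed number of conjugates of $y$ generate $H$ modulo $K$. By (\ref{ratio}) and
(\ref{quote}.c), a fixed number of conjugates of $y$ generate $H$. By
(\ref{quote}.b), each element of $H$ is a product of boundedly many elements of order
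$|P|$. Hence $\omega(H)\subseteq\omega(G)$ by (\ref{insert}), and (\ref{quote}.e)
applies.
\QED

\section{\bf Recovering the Lie type}\label{finsec}

In this section let $\Omega(G)$ and $\Omega(H)$ be finite, and let $r$ be as in
(\ref{orderfin}). Thus $|H|=|G|$, and $G$ has fixed Lie type over a field of large size
$q$ and characteristic $p$. For the Suzuki and Ree groups, $q$ is the usual odd power
of $p$. Every large element order of $G$ or $H$ has a large prime divisor, since only
finitely many fixed prime powers are element orders. This prime is at least $r$.

\subsection{Proposition}\label{near}
The group $H$ is perfect. If an integer $m$ lies in just one of $\omega(G)$ and
$\omega(H)$, then $r$ divides $m$ exactly once, and $m$ has a further large prime
divisor.

\subsection*{Proof}
{\bf i)}
By (\ref{quote}.f), the group $G$, and hence $H$, has a signature of weight strictly
between $2$ and $\frac{23}{10}$. Such a signature has $h=0$ and at most one large
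period. So $H$ is generated by elements of fixed order. By (\ref{orderfin}) it is also
generated by elements of the large prime order $r$. Hence $H$ is perfect.

{\bf ii)}
Let $m$ be an element order of one group, but not of the other. By (\ref{orderfin})
and (\ref{quote}.b), the former group has a signature $(r,\dotsc,r,m)$ with a fixed
number $k$ of entries $r$. Let $(v,j,\varepsilon)$ be the type of a matching signature
of the latter group. Then $\varepsilon\leq j/r$.

If $m$ is fixed, then $\varepsilon=k/r$ and $v+j=k+1-\frac1m$. This forces $j=k$ and
$v=1-\frac1m$. So $m$ is a period of the matching signature, a contradiction.

Thus $m$ is large, $\varepsilon=\frac kr+\frac1m$ and $v+j=k+1$, which forces $j=k+1$.
Let $n_1\geq\dotsb\geq n_t$ be the periods of the matching signature that exceed $r$.
Then
$$ \sum_{\nu=1}^t\Big(1-\frac r{n_\nu}\Big)=1-\frac rm<1 .$$
As $m$ is not a period, we have $t\geq2$. The inequality shows that $n_2,\dotsc,n_t$
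are less than $2r$, so they are primes. Moreover,
$$ \frac1m=\frac1{n_1}+\frac1{n_2}+\dotsb+\frac1{n_t}-\frac{t-1}r .$$
This gives $\frac1{n_1}>\frac1r-\frac1{n_2}\geq\frac1r-\frac1{r+2}>\frac1{r^2}$. Hence
$n_1=as$, where $s$ is a large prime and $a<r$, so that $a$ is fixed.

We have thus written $\frac1m$ as a linear combination of reciprocals of distinct large
primes, with fixed rational coefficients. The coefficient of $\frac1{n_2}$ is
positive. That of $\frac1r$ is negative, since $a\geq2$ in case $s=r$. So both $r$ and
$n_2$ divide $m$ exactly once.
\QED

\subsection{Proposition}\label{structure}
There is a normal subgroup $Q$ of $H$ such that $H/Q$ is a perfect central extension
of a simple group $S$ of fixed Lie type over a large field. Moreover, $Q$ is a
$p_1$-group, where $p_1$ is the defining characteristic of $S$.

\subsection*{Proof}
{\bf i)}
By (\ref{near}), the sets $\omega(G)$ and $\omega(H)$ contain the same prime powers,
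and the same doubles of prime powers. In particular, $G$ and $H$ have cyclic Sylow
subgroups for the same primes. By (\ref{tori}.a) one of these subgroups of $H$ has a
centraliser of odd order.

So by (\ref{perfectlem}) the group $H$ has a unique maximal normal subgroup $K$, and
$K=O_{\rho'}(H)$ for every prime divisor $\rho$ of $|H|$ with cyclic Sylow
$\rho$-subgroups. By (\ref{tori}.b), the simple group $S:=H/K$ has order at least
$|G|^\delta$. As $\Omega(S)$ is finite, $S$ has fixed Lie type.

Let $D$ be the least degree of a non-trivial projective representation of $S$ in
characteristic different from $p_1$. By (\ref{quote}.h) we have $D>(\log_2|H|)^2$.

Every action of $H$ on at most $D$ points is trivial. For otherwise the image of $H$
maps onto $S$. Let $X$ be a minimal subgroup of the image which does so. The kernel of
$X\to S$ lies in the Frattini subgroup of $X$, so $S$ has a proper subgroup of index at
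most $D$. This gives a complex representation of $S$ of degree less than $D$, a
contradiction.

{\bf ii)}
Let $V$ be a chief factor of $H$ below $K$. If $V$ is non-abelian, then $H$ permutes
its at most $\log_2|H|$ simple factors transitively, so $V$ is simple. Then $H/C_H(V)$
is perfect and almost simple, hence simple. This gives $C_H(V)=K$, which is absurd.
Thus $K$ is solvable.

Let now $V$ be an $s$-group, for a prime $s\neq p_1$, and assume that it is not
central. We argue in the manner of Feit and Tits \cite{ft}. The group $H$ has a
non-trivial irreducible representation over $\overline{\mathbb F}_s$, of degree $e$
with $e^2<D$. By i) it is primitive, so the abelian normal subgroups of its image
$\bar H$ are scalar. The image $\bar K$ of $K$ is not scalar, as $e<D$.

Let $E\leq\bar K$ be a minimal non-scalar normal subgroup of $\bar H$. Then $E'$ and
$Z(E)$ are scalar. Let $E$ act on the matrix algebra by conjugation. Representatives
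of distinct cosets of $Z(E)$ in $E$ are eigenvectors for distinct linear characters,
so $|E/Z(E)|\leq e^2$. By i), the group $\bar H$ acts trivially on $E/Z(E)$. Being
perfect, it centralises $E$ by the Three Subgroups Lemma. Thus $E$ is scalar, a
contradiction.

{\bf iii)}
So all chief factors below $K$ are central or $p_1$-groups. Hence $K$ has a normal
$s$-complement for each prime $s\neq p_1$, and therefore a normal Sylow $p_1$-subgroup
$Q$. The group $K/Q$ is hypercentral in the perfect group $H/Q$, so it is central by
Gr\"un's Lemma.
\QED

\subsection{Theorem}\label{liefinthm}
We have $H\cong G$.

\subsection*{Proof}
Let $Q$ and $S$ be as in (\ref{structure}), and let $q_1$ be the field size of $S$.
The Schur multiplier of $S$ has bounded order prime to $p_1$. So for a fixed integer
$z$ prime to $p_1$ we have
$$ |G|=z\cdot|S|\cdot|Q| .$$

{\bf i)}
We show that $p_1=p$. From $|S|\leq|S|_{p_1}^3$ we get
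$$ |G|\cdot|Q|^2\leq z\cdot|G|_{p_1}^3 .$$
Assume $p_1\neq p$. Then a Sylow $p_1$-subgroup of $G$ normalises a maximal torus.
So $|G|_{p_1}=O(|G|^\theta)$, where $\theta$ is the rank of the underlying algebraic
group divided by its dimension. We have $\theta=\frac13$ in type $A_1$, and
$\theta\leq\frac14$ otherwise.

Hence $G=\PSL_2(q)$, the order of $Q$ is bounded, and $|S|/|S|_{p_1}^3$ is not
infinitesimal. The last fact implies $S=\PSL_2(q_1)$. As $H$ has no non-trivial action
on boundedly many points, $Q$ is central. By Gr\"un's Lemma, $H$ is a perfect central
extension of $S$, so it is $\PSL_2(q_1)$ or $\mathrm{SL}_2(q_1)$.

Now $q_1=|G|_{p_1}$ divides $q\pm1$, say $q\pm1=aq_1$, where $a$ is fixed. The quotient
$(q^3-q)/(q_1^3-q_1)$ lies in $\{\frac12,1,2\}$ and has limit $a^3$. So it equals $1$,
and $q=q_1$, a contradiction.

{\bf ii)}
Up to a fixed factor, the part of $|G|$ prime to $p$ is $f(q)$, where $f$ is the monic
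integral polynomial occurring in the order formula for the type of $G$. Let $f_1$ be
the corresponding polynomial for $S$. Then $bf(q)=af_1(q_1)$ for fixed $a,b\in\N$. Both
polynomials have constant term $\pm1$. Reducing modulo the large number
$\min\{q,q_1\}$, we get $a=b$ and $f(0)=f_1(0)$. In particular $f(q)=f_1(q_1)$.

For the Suzuki and Ree groups, $f(X)$ is one of
$$ (X-1)(X^2+1),\quad (X-1)(X^3+1),\quad (X-1)(X^3+1)(X^4-1)(X^6+1) .$$
In all other cases $\pm f(X)\equiv1-X^2\pmod{X^3}$. So the $p$-part of $f(q)-f(0)$ is
the non-square $q$ in the former cases, and $q^2$ in the latter. The same holds for
$f_1$, and we conclude that $q=q_1$. As $q$ is large, this implies $f=f_1$.

The three polynomials displayed are distinct. For the other types, write $f$ in the
unique way as $\prod_k(X^k-1)^{a_k}$. The following table lists the $k$ with $a_k>0$,
with multiplicities, and those with $a_k<0$.
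{\small
$$ \begin{array}{|l|l|l|}
\hline
\textrm{type} & a_k>0 & a_k<0\\
\hline\hline
A_n & 2,3,\dotsc,n+1 & \\
B_n,C_n,\ n\geq2 & 2,4,\dotsc,2n & \\
D_n,\ n\geq4 & 2,4,\dotsc,2n-2\textrm{ and }n & \\
{}^2D_n,\ n\geq4\textrm{ even} & 2,4,\dotsc,2n\textrm{ except }n & \\
{}^2D_n,\ n\geq5\textrm{ odd} & 2,4,\dotsc,2n & n\\
{}^2A_n,\ n\geq2 & \mathrm{lcm}(2,j)\textrm{ for }2\leq j\leq n+1
 & \textrm{odd }k\textrm{ with }3\leq k\leq n+1\\
G_2 & 2,6 & \\
F_4 & 2,6,8,12 & \\
E_6 & 2,5,6,8,9,12 & \\
E_7 & 2,6,8,10,12,14,18 & \\
E_8 & 2,8,12,14,18,20,24,30 & \\
{}^2E_6 & 2,6,8,10,12,18 & 5,9\\
{}^3D_4 & 2,6,12 & 4\\
\hline
\end{array} $$}

Thus $f$ determines the type, up to interchanging $B_n$ and $C_n$. In any case
$|S|=|G|$, so $H=S$. We are done unless the two groups are $\Omega_{2n+1}(q)$ and
$\PSp_{2n}(q)$, with $q$ odd and $n\geq3$.

{\bf iii)}
These groups are known to have different sets of element orders \cite{gre}. We need a
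distinguishing order which contradicts (\ref{near}). Let $m_0:=p(q^{n-1}+1)$. Put
$m:=m_0/r$ if $r$ divides $m_0$ exactly once, and $m:=m_0$ otherwise. The subgroup
$\mathrm{Sp}_2(q)\times\mathrm{Sp}_{2n-2}(q)$ of $\mathrm{Sp}_{2n}(q)$ shows that
$m\in\omega(\PSp_{2n}(q))$. So, by (\ref{near}), the group $\Omega_{2n+1}(q)$ has an
element $xu$ of order $m$, with semisimple part $x$ and unipotent part $u$.

Both $(q-1)/2$ and $(p-1)/2$ are element orders of $G$. Hence $r<q$ and $r\neq p$. As
$\Phi_{2n-2}$ has degree at least $2$, the primitive part of $q^{2n-2}-1$ exceeds $q$.
Thus $m$ is divisible by $p$, by the $2$-part of $q^{n-1}+1$, and by a primitive prime
divisor $\rho$ of $q^{2n-2}-1$.

A power of $x$ of order $\rho$ acts irreducibly on a non-degenerate subspace $W$ of
dimension $2n-2$, and trivially on the $3$-dimensional space $W^\perp$. Its centraliser
in $\mathrm O(W)$ is a cyclic subgroup of $\mathrm{SO}(W)$ of order $q^{n-1}+1$, which
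meets $\Omega(W)$ in a subgroup of index $2$. Hence $u$ is trivial on $W$, and is a single
Jordan block on $W^\perp$. So $x$ acts as $\pm1$ on $W^\perp$, and the determinant
excludes $-1$. Therefore $x\in\Omega(W)$, and $|x|=m/p$ divides $(q^{n-1}+1)/2$. This
contradicts the size of the $2$-part of $m$.
\QED

\section{\bf The main result}\label{mainsec}

\subsection{Main Theorem}\label{mainthm}
There is an absolute constant $c$ such that, whenever $G$ is a non-abelian finite
simple group with $|G|>c$ and $H$ is a finite group with
$$ \spec(H)\cap[2,c|G|]=\spec(G)\cap[2,c|G|] ,$$
we have $H\cong G$. In particular, all but finitely many non-abelian finite simple
groups are determined by their genus spectra among all finite groups.

\subsection*{Proof}
Otherwise, for each $i\in\N$ there is a counterexample $(G_i,H_i)$ to the statement
with $c=i$. The sequences $G=(G_i)$ and $H=(H_i)$ satisfy the assumptions of
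(\ref{setting}).

If one of $\Omega(G)$ and $\Omega(H)$ is infinite, then both are, by (\ref{orderinf}), and
$H\cong G$ by (\ref{altthm}) and (\ref{lieinfthm}). If both are finite, then $H\cong G$ by
(\ref{liefinthm}). So $H_i\cong G_i$ for all $i$ in some member of $\mathcal U$, a
contradiction.
\QED

\end{document}
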